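\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryA1}{Corollary A.1}
\newtheorem*{corollaryB1}{Corollary B.1}
\newtheorem*{corollaryB2}{Corollary B.2}
\newtheorem*{corollaryC1}{Corollary C.1}
\newtheorem*{corollaryC2}{Corollary C.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\osc}{osc}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
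\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{\bf Centralizers of horseshoes and hyperbolic actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the groups of smooth diffeomorphisms that are compatible with hyperbolic
dynamics. We prove that the $C^\infty$ centralizer of a diffeomorphism acts on each
invariant horseshoe through a finitely generated virtually abelian group. There is no
genericity assumption and no condition on the dimension or the eigenvalues. The same
holds for expanding attractors and for all basic sets of topological dimension one, and it
fails in topological dimension two. For a nilpotent group we bound the derived length
in terms of the index of any hyperbolic ergodic measure of one element. In particular, a
faithful Anosov action of the Heisenberg group on any closed manifold has stable and
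unstable dimensions at least three. Finally, a finitely generated group of homeomorphisms
of a nilmanifold that contains an Anosov diffeomorphism either contains a free
subsemigroup, or is virtually nilpotent and conjugate to an affine group.
\end{abstract}

\section{Introduction}

Much of the rigidity theory of hyperbolic systems concerns abelian group actions. Hu,
Shi and Wang \cite{HSW} asked what becomes of this theory for noncommutative groups,
and began with the discrete Heisenberg group. They found that hyperbolicity can force
commutativity. If the action contains an Anosov element whose stable eigenvalues are
simple and pinched at every periodic point, then the center acts with finite order. On
tori the same conclusion holds in codimension one and two. On the other hand, there are
faithful Anosov actions on $\T^6$. This raises a general problem: which hyperbolic
systems have essentially noncommutative groups of smooth symmetries?

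Our main result, Theorem A, answers this for the most common hyperbolic sets. A
horseshoe has an enormous group of topological symmetries. Indeed, the automorphism group
of an infinite mixing shift of finite type contains free groups, every finite group, and
a free abelian group of infinite rank \cite{BLR}. We show that, for every smooth
realization of the shift in any dimension, the smooth symmetries form a finite extension
of some $\Z^k$. More generally, a noncommutative centralizer forces both the stable and
the unstable slices of a basic set to contain continua.

The second part concerns nilpotent groups. In Theorem B the Anosov hypothesis is
replaced by the existence of one hyperbolic periodic point, and we bound the derived
length of the action on its unstable manifold. This applies to every hyperbolic ergodic
measure of an element of the group. For $C^\infty$ actions it extends the codimension two
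theorem of \cite{HSW} from tori to all manifolds.

The third part concerns rigidity. Anosov actions of the Heisenberg group on tori are
topologically conjugate to affine actions \cite{HSW}. Theorem C proves this on all
nilmanifolds, for every finitely generated group without free subsemigroups, and shows
that such a group must be virtually nilpotent. So no group of intermediate growth has a
faithful Anosov action on a nilmanifold. We also answer the question of \cite{HSW} about
faithful actions on $\T^7$.

Earlier work on centralizers of hyperbolic sets proves discreteness, or triviality for
generic maps. See Kopell \cite{Ko}, Palis and Yoccoz \cite{PY}, Fisher \cite{Fi}, and
Rocha and Varandas \cite{RV}. Katok \cite{Ka2} studied commuting maps with a hyperbolic
measure in dimensions two and three. We know of no earlier determination of the
group structure for all horseshoes. Our starting point is classical: a smooth
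contraction and its centralizer are polynomial in suitable coordinates
\cite{St,Ko,GK}. The idea that incommensurable scalings fill out curves goes back to
Furstenberg \cite{Fu}, and for nonabelian groups of toral automorphisms it appears in
\cite{GS,Mu}. The slow drift along unipotent orbits that we use is familiar from the work
of Margulis and Ratner. The closest results to Theorem C are the Tits alternative of
Hurtado and Xue \cite{HX} on $\T^2$, and the theorem of Navas \cite{Na} excluding
intermediate growth for $C^{1+\alpha}$ actions on the interval.

We do not obtain a classification of Anosov actions of nilpotent groups on arbitrary
manifolds. Nor do we settle the question in \cite{HSW} of polynomial derivative growth
for central elements.

Section \ref{S2} contains the statements. Section \ref{S3} builds a linear model that
is used in the proofs of Theorems A and B, given in Sections \ref{S4} and \ref{S5}.
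Theorem C is proved in Section \ref{S6}.

\section{Background and statement of results}\label{S2}

Throughout, $M$ is a closed manifold and $\Diff(M)$ is its group of $C^\infty$
diffeomorphisms. If $p$ is a hyperbolic periodic point of $f\in\Diff(M)$, of period $m$,
then $W^u(p)$ is its unstable manifold for $f^m$. We write $W^u_{\rm loc}(p)$ for a compact
disk in $W^u(p)$ centered at $p$. A \emph{basic set} is a transitive, locally maximal
hyperbolic set. A \emph{horseshoe} is an infinite, totally disconnected basic set.

\subsection{Symmetries of horseshoes}

For a compact $f$-invariant set $\Lambda$, put
\[
Z(f,\Lambda)=\{g|_\Lambda:\ g\in\Diff(M),\ gf=fg,\ g\Lambda=\Lambda\}.
\]
We say that a hyperbolic periodic point $p\in\Lambda$ \emph{generates} $\Lambda$ if
$\Lambda\cap\bigcup_iW^u(f^ip)$ is dense in $\Lambda$. Every periodic point of a basic
set generates it. Also, $p$ generates its homoclinic class, whether or not that class is
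hyperbolic.

\begin{theoremA}
Suppose that $p$ generates $\Lambda$ and that $\Lambda\cap W^u_{\rm loc}(p)$ is totally
disconnected.
\begin{enumerate}
\item[\rm(i)] $Z(f,\Lambda)$ has a subgroup of finite index isomorphic to $\Z^k$, where
$k\le\dim W^u(p)$.
\item[\rm(ii)] If $g\in\Diff(M)$ commutes with $f$, preserves $\Lambda$, and satisfies
$\log\|Dg^{\pm n}\|=o(n)$, then $g|_\Lambda$ has finite order.
\item[\rm(iii)] If $N<\Diff(M)$ is a finitely generated nilpotent group that contains $f$
and preserves $\Lambda$, then $[N,N]$ acts on $\Lambda$ through a finite group.
\end{enumerate}
\end{theoremA}

Recall that a hyperbolic attractor is \emph{expanding} if its topological dimension
equals the dimension of its unstable bundle.

\begin{corollaryA1}
If a basic set $\Lambda$ has topological dimension at most one, or is an expanding
attractor, then $Z(f,\Lambda)$ is finitely generated and virtually abelian. If $\Lambda$
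is a horseshoe, its rank is at most $\min\{\dim E^s,\dim E^u\}$.
\end{corollaryA1}

A product of $k$ planar horseshoes attains the bound on the rank. The bound on the
topological dimension is also sharp.

\begin{example}\label{Ex1}
Let $A\in{\rm SL}(2,\Z)$ be hyperbolic, and let $K\subset\T^2$ be a mixing horseshoe for $A$.
On $\T^2\times\T^2$ put
\[
f(x,y)=(Ax,Ay),\qquad g(x,y)=(x,Ay),\qquad h(x,y)=(x,y+x).
\]
Then $\Lambda=K\times\T^2$ is a two-dimensional basic set of $f$. The maps $g$ and $h$
commute with $f$, preserve $\Lambda$, and generate a group $\Z[A]\rtimes\Z$ of exponential
growth. This group acts faithfully on $\Lambda$, because a nonzero element of $\Z[A]$
has finite kernel on $\T^2$.
\end{example}

\subsection{Faithfulness of nilpotent actions}

Let $0<\lambda_1\le\dots\le\lambda_u$ be the unstable Lyapunov exponents of a hyperbolic
periodic point $p$, repeated according to multiplicity. A \emph{resonance chain} is a
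sequence of indices $i_1<\dots<i_\ell$ such that each difference
$\lambda_{i_{t+1}}-\lambda_{i_t}$ is a combination of $\lambda_1,\dots,\lambda_u$ with
nonnegative integer coefficients. The zero combination is allowed. Let $\ell(p)\le u$ be
the greatest length of such a chain. We denote the derived series of a group by
$N^{(1)}=[N,N]$ and $N^{(d+1)}=[N^{(d)},N^{(d)}]$.

\begin{theoremB}
Let $N<\Diff(M)$ be a finitely generated nilpotent group, and let $p$ be a hyperbolic
periodic point of some $f\in N$. Then the $N$-orbit of $p$ is finite. Moreover, $N$ has a
normal subgroup $N_1$ of finite index such that $N_1^{(d)}$ fixes $W^u(p)$ pointwise, where
$d=\max\{1,\ell(p)-1\}$.
\end{theoremB}

An ergodic measure is \emph{hyperbolic} if none of its Lyapunov exponents is zero. In the
next statement the measure need not be invariant under $N$.

\begin{corollaryB1}
Let $N$ be as in Theorem B. Let $\nu$ be an ergodic hyperbolic measure of some $f\in N$,
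with $u$ positive and $s$ negative exponents. Put $d=\max\{1,\min\{u,s\}-1\}$. Then $N$ has
a subgroup $N_1$ of finite index such that $N_1^{(d)}$ fixes the support of $\nu$ pointwise.
In particular, if $\dim M\le5$, then $[N_1,N_1]$ fixes the support of $\nu$ pointwise.
\end{corollaryB1}

\begin{corollaryB2}
Let $N<\Diff(M)$ be a finitely generated nilpotent group that contains an Anosov
diffeomorphism. If every subgroup of finite index has derived length at least $d\ge2$,
then $\dim E^s\ge d+1$ and $\dim E^u\ge d+1$. In particular, the discrete Heisenberg group
has no faithful smooth Anosov action of codimension one or two on any closed manifold,
and none in dimension less than six.
\end{corollaryB2}

\begin{example}
With $A$ as in Example \ref{Ex1}, define maps of $(\T^2)^3$ by
\begin{gather*}
f(x,y,z)=(Ax,A(x+y),Az),\\
g(x,y,z)=(x,y,z+y),\qquad h(x,y,z)=(x,y,z+x).
\end{gather*}
Then $gf=fgh$ and $h$ is central. This is a faithful Anosov action of the Heisenberg
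group, of the type found in \cite{HSW}, with $\dim E^s=\dim E^u=3$. Hence the last
assertions of both corollaries are sharp.
\end{example}

\begin{remark}
The hypothesis on eigenvalues in \cite[Theorem B]{HSW} implies $\ell(p)\le2$ for $f^{-1}$
at every periodic point. For a transitive Anosov element, Theorem B needs this inequality
at only one point. The theorem in \cite{HSW}, however, also covers finite smoothness.
\end{remark}

\subsection{Rigidity of groups without free subsemigroups}

A \emph{nilmanifold} is a compact quotient $X=L/\Delta$ of a simply connected nilpotent Lie
group by a lattice. A homeomorphism of $X$ is \emph{affine} if it lifts to a map
$x\mapsto c\,A(x)$, with $c\in L$ and $A\in{\rm Aut}(L)$. By a \emph{free subsemigroup} we
always mean one on two generators.

\begin{theoremC}
Let $\Gamma$ be a finitely generated group of homeomorphisms of a nilmanifold, containing an
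Anosov diffeomorphism. If $\Gamma$ has no free subsemigroup, then $\Gamma$ is virtually
nilpotent and is topologically conjugate to a group of affine maps.
\end{theoremC}

\begin{corollaryC1}
A group of intermediate growth has no faithful action on a nilmanifold with an Anosov
element.
\end{corollaryC1}

Faithful Anosov actions of the Heisenberg group exist on $\T^n$ for $n=6$ and $n\ge8$, and
do not exist for $n\le5$. The remaining case was left open in \cite{HSW}.

\begin{corollaryC2}
The discrete Heisenberg group has no faithful Anosov action on $\T^7$.
\end{corollaryC2}

\begin{question}
Is a finitely generated subgroup of $\Diff(M)$ of subexponential growth virtually nilpotent
whenever it contains an Anosov diffeomorphism, for an arbitrary closed manifold $M$?
\end{question}

\section{Linear models on unstable manifolds}\label{S3}

Call $g\in\Diff(M)$ \emph{tempered} with respect to $f$ if, for every $k$,
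\[
\|f^{-n}gf^n\|_{C^k}\le e^{o(n)}\qquad(n\to+\infty).
\]
Elements of the centralizer of $f$ are clearly tempered.

\begin{lemma}\label{Lword}
Let $N<\Diff(M)$ be finitely generated and nilpotent. Every element of $N$ is tempered with
respect to every $f\in N$. If $\gamma\in[N,N]$, then $\log\|D\gamma^{\pm n}\|=o(n)$.
\end{lemma}

\begin{proof}
A word of length $l$ in the generators has $C^k$ norm at most $C_k^l$. So it suffices to
show that $f^{-n}gf^n$ and $\gamma^n$ have word length $o(n)$.

Modulo its finite torsion subgroup, $N$ is a lattice in a simply connected nilpotent Lie
group. Split the Lie algebra into complements of the successive terms of the lower
central series, and let $y_1,\dots,y_c$ be the components of $\log y$. By \cite{Gu}, the word
length of $y$ is $O(1+\max_i\|y_i\|^{1/i})$. For $y=f^{-n}gf^n$ we have
$\log y=e^{-n\,{\rm ad}\log f}\log g$, so $y_i=O(n^{i-1})$. For $y=\gamma^n$ we have $y_1=0$ and
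$y_i=O(n)$.
\end{proof}

\begin{lemma}\label{Lfinite}
A hyperbolic periodic point $p$ of $f$ has finite orbit under the centralizer of $f$, and
under every finitely generated nilpotent group $N<\Diff(M)$ that contains $f$.
\end{lemma}

\begin{proof}
Consider the fixed points of a given power of $f$ at which the moduli of the eigenvalues
form a given list, not containing $1$. This set is closed and discrete, hence finite. The
centralizer preserves it, which proves the first assertion.

Suppose that the stabilizer $S$ of $p$ has infinite index in $N$. Let $I$ be the set of
elements of $N$ having a positive power in $S$. Since $N$ is finitely generated and
nilpotent, $I$ is a subgroup and $[I:S]<\infty$. Thus $I\ne N$, and some $g\notin I$ normalizes
$I$. No nonzero power of $g$ lies in $I$, so the points $g^np$ are distinct.

By the Lie--Kolchin theorem, the derivatives at $p$ of a finite index subgroup of $S$ can
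be put simultaneously in triangular form over $\C$. This subgroup contains a
characteristic subgroup $S'$ of finite index in $I$. Then $g$ normalizes $S'$. Choose $a\ge1$
with $f^a\in S'$. For each $n$,
\[
g^{-n}f^ag^n=f^ac_n,\qquad c_n\in S'\cap[N,N].
\]
By Lemma \ref{Lword}, the diagonal entries of $D_pc_n$ have modulus one. Hence $f^a$ fixes
$g^np$, and its eigenvalues there have the same moduli as at $p$. This contradicts the
first paragraph.
\end{proof}

The next proposition is a form of the normal form theorem for contractions
\cite{St,Ko,GK}, extended to tempered maps. Let $J_r$ be the algebra of $r$-jets at $p$ of
functions on $W^u(p)$ that vanish at $p$.

\begin{proposition}\label{Pmodel}
Let $p$ be a hyperbolic fixed point of $f$, with $W=W^u(p)\ne\{p\}$. Let $G<\Diff(M)$ contain
$f$, fix $p$, and consist of elements tempered with respect to $f$. Then $G$ acts on $W$ by
diffeomorphisms. There are an integer $r\ge1$, a finite-dimensional representation
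$\rho:G\to\GL(V_0)$, and a continuous proper injection $\iota:W\to V_0$ such that:
\begin{enumerate}
\item[\rm(i)] $\iota(p)=0$ and $\iota(gx)=\rho(g)\iota(x)$;
\item[\rm(ii)] the dual of $V_0$ is a $G$-invariant subspace of $J_r$.
\end{enumerate}
Consequently, the eigenvalues of $\rho(g)$ are nonempty products of eigenvalues of
$D_pg|_{T_pW}$. Also, an element of $G$ that acts trivially on $J_r$ is the identity on $W$.
\end{proposition}

\begin{proof}
Put $T=f^{-1}|_W$. In a suitable chart of $W$ centered at $p$, choose a small closed ball
$B$ on which $\|DT\|\le b<1$. Let $a$ be the least modulus of an eigenvalue of $D_pT$, and fix
$r$ with $b^{r+1}<a$.

\smallskip\noindent\emph{Step 1: the space $V_0$.}
Let $E$ be the Banach space of $C^{r+1}$ functions on $B$ that vanish at $p$. Let $E_0$ be the
subspace with zero $r$-jet, so that $E/E_0=J_r$. By induction on $j$, we have
$\|D^jT^n\|\le C_jb^n$ on $B$. For $\varphi\in E_0$ we have
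$\|D^i\varphi(y)\|\le C\|\varphi\|\,|y|^{r+1-i}$. The chain rule therefore gives
\[
\|\varphi\circ T^n\|\le Cb^{(r+1)n}\|\varphi\|\qquad(\varphi\in E_0).
\]
So the operator $T^*\varphi=\varphi\circ T$ has a spectral decomposition $E=\cP\oplus\cQ$ with the
following properties. The space $\cP$ is finite-dimensional, and the eigenvalues on it have
modulus at least $a$. The spectral radius on $\cQ$ is smaller than some $a'<a$. The space
$\cP$ injects into $J_r$. It surjects onto $J_1$, because all eigenvalues on $J_1$ have modulus
at least $a$.

Since $T^*$ is invertible on $\cP$, the functions in $\cP$ extend uniquely to $W$ in such a way
that $\cP$ is invariant under composition with $T^{\pm1}$. Put $V_0=\cP^*$ and
$\iota(x)(\varphi)=\varphi(x)$. Then $\iota\circ f=F\circ\iota$ for a linear map $F$ whose eigenvalues all
have modulus greater than one. The map $\iota$ is an embedding near $p$. By equivariance it is
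injective on $W$. It is proper, since a compact fundamental domain for $f$ in
$W\setminus\{p\}$ is mapped to a compact set that misses $0$.

\smallskip\noindent\emph{Step 2: $G$ preserves $W$.}
Fix $g\in G$ and put $g_n=f^{-n}gf^n$. Each $g_n$ fixes $p$. A point whose whole backward
orbit stays close enough to $p$ belongs to $B$. For $x$ in a compact set $K\subset W$,
\[
d(f^{-n}gx,p)=d(g_nT^nx,p)\le C_Ke^{o(n)}b^n.
\]
So $f^{-n}gK\subset B$ for large $n$, and $g$ maps $W$ smoothly into $W$. The same holds for
$g^{-1}$.

\smallskip\noindent\emph{Step 3: $G$ preserves $\cP$.}
Choose $\e>0$ with $a^{1+\e}>a'$, and put $j=\lceil\e n\rceil$. For $x\in B$ and $i\ge0$,
\[
d(f^{-i}g_{n+j}T^jx,p)=d(g_{n+j+i}T^{j+i}x,p)\le Ce^{o(n+j+i)}b^{j+i}.
\]
For large $n$ this is small, uniformly in $i$. Hence $g_{n+j}T^j$ maps $B$ into $B$, and its
$C^{r+1}$ norm is at most $e^{o(n)}$. For $\varphi\in\cP$ define
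\[
\varphi_n=(\varphi\circ g\circ T^{-n})|_B=(\varphi\circ T^{-n-j})\circ(g_{n+j}T^j)|_B.
\]
Then $\|\varphi_n\|\le e^{o(n)}a^{-n-j}=O((a')^{-n})$. Let $\eta_n$ be the $\cQ$-component of $\varphi_n$.
Since $T^*\varphi_{n+1}=\varphi_n$, we have $\eta_i=(T^*)^{n-i}\eta_n$, which tends to $0$ as $n\to\infty$. Thus
$\varphi_i\in\cP$ for every $i$, that is, $\varphi\circ g\in\cP$. We take $\rho(g)$ to be the dual of
$\varphi\mapsto\varphi\circ g$.
\end{proof}

\section{Centralizers: Proof of Theorem A and its corollary}\label{S4}

\subsection{Linear groups preserving a totally disconnected set}

In this subsection we fix the following data:
\begin{itemize}
\item a real vector space $V$ of dimension $d\ge1$;
\item a closed set $C\subset V$ that spans $V$ and whose compact subsets are totally
disconnected;
\item a group $G<\GL(V)$ that preserves $C$, and an element $F\in G$ whose eigenvalues all have
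modulus greater than one.
\end{itemize}
Choose a norm with $\|F^{-1}\|<1$. A \emph{$\delta$-chain} is a sequence whose consecutive terms
are at distance at most $\delta$. A compact totally disconnected set has finite partitions into
small clopen sets. Hence, for all $R,c>0$, there is $\delta>0$ such that
\begin{equation}\label{gap}
\text{every $\delta$-chain in $C\cap\{\|v\|\le R\}$ has diameter less than $c$.}
\end{equation}

Call a complex number \emph{$\e$-close} if it equals $e^z$ with $|z|\le\e$. Call a sequence
$(v_n)_{n\in\Z}$ in $V$ \emph{$\e$-slow} if it satisfies a linear recurrence of order $d$ whose
characteristic roots are $\e$-close. Suppose that $w$ lies in a $g$-invariant subspace on
which all eigenvalues of $g$ are $\e$-close. Then $(F^{-m}g^nw)_n$ is $\e$-slow for every $m$,
by the Cayley--Hamilton theorem.

\begin{lemma}\label{Lmarkov}
For every $\eta>0$ there are $\e>0$ and $l\ge d$ such that every $\e$-slow sequence satisfies
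\[
\|v_{n+1}-v_n\|\le\eta\max_{n-l\le i\le n}\|v_i\|\qquad(n\in\Z).
\]
\end{lemma}

\begin{proof}
Applying linear functionals, we reduce to scalar sequences, and we may take $n=0$. If all
roots equal $1$, then $v_i=P(i/l)$ for a polynomial $P$ of degree less than $d$. All norms on
the space of such polynomials are equivalent. So, for large $l$,
\[
|P(1/l)-P(0)|\le \frac{C_d}{l}\max_{[-1,0]}|P|\le\frac{2C_d}{l}\max_{-l\le i\le0}|P(i/l)|.
\]
Fix $l$ with $2C_d/l\le\eta/2$. The solutions with $\max_{-l\le i\le0}|v_i|=1$ have bounded initial
values. On $[-l,1]$ they depend continuously on these values and on the roots. This gives
the inequality for small $\e$.
\end{proof}

\begin{lemma}\label{Lslow}
There is $\e>0$ with the following properties for all $g\in G$.
\begin{enumerate}
\item[\rm(i)] If $w\in C$ lies in a $g$-invariant subspace on which all eigenvalues of $g$ are
$\e$-close, then $\{g^nw:n\in\Z\}$ is bounded.
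\item[\rm(ii)] If all eigenvalues of $g$ on $V$ are $\e$-close, then $g=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_d$ of $V$ inside $C$, and put $R_0=\max\|e_i\|$. Choose $c_0>0$ such
that every linear map $Y$ with $\|Y\|\ge1$ satisfies $\max\|Ye_i\|\ge c_0$. Put
\[
R=\max\{2,3\|F\|R_0\},\qquad c=\min\{1/2,c_0,R_0\}.
\]
Take $\delta$ from \eqref{gap}. Take $\e$ and $l$ from Lemma \ref{Lmarkov}, with
$\eta=\min\{1,\delta/R\}$.

(i) By symmetry it suffices to bound the forward orbit. Suppose that it is unbounded. For
large $m$, the $\e$-slow sequence $v_n=F^{-m}g^nw\in C$ satisfies $\|v_n\|\le1/2$ for $-l\le n\le0$. Let
$n_1>0$ be the first time at which $\|v_{n_1}\|>1$. By Lemma \ref{Lmarkov}, the steps of
$v_0,\dots,v_{n_1}$ have length at most $\eta$. So this is a $\delta$-chain in $C\cap\{\|v\|\le2\}$ of
diameter greater than $1/2$, contrary to \eqref{gap}.

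(ii) By (i), the powers of $g$ are bounded. So $g$ is semisimple, with eigenvalues of modulus
one. If $g\ne\id$, some power of $g$ has an eigenvalue at distance at least $1$ from $1$. Hence
$\|g^je_i-e_i\|\ge c_0$ for some $i$ and $j$. Let $m\ge0$ be least such that the sequence
$v_n=F^{-m}g^ne_i$ stays in the ball of radius $R$. By Lemma \ref{Lmarkov} it is a
$\delta$-chain. If $m=0$, its diameter is at least $c_0$. If $m>0$, minimality gives
$\sup\|v_n\|>R/\|F\|\ge3R_0$, while $\|v_0\|\le R_0$. Both cases contradict \eqref{gap}.
\end{proof}

By Dirichlet's theorem there is $Q$ such that, for any $d$ angles, multiplication by some
$j\in\{1,\dots,Q\}$ brings them all within $\e/2$ of $2\pi\Z$. Put $\e_1=\e/(2Q)$ and $q=Q!$. If at
most $d$ numbers $\zeta$ satisfy $|\log|\zeta||\le\e_1$, then their $j$-th powers are all $\e$-close for
some $j\le Q$. Lemma \ref{Lslow}(ii) therefore gives:
\begin{equation}\label{tors}
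\text{if $g\in G$ and $|\log|\zeta||\le\e_1$ for all eigenvalues $\zeta$ of $g$, then $g^q=\id$.}
\end{equation}

For the rest of this subsection, assume that \emph{$F$ is central in $G$}. Write
$V=\bigoplus V_j$, where $V_j$ corresponds to the eigenvalues of $F$ of modulus $e^{\chi_j}$. Each
$V_j$ is $G$-invariant. Denoting the spectral radius by ${\rm sp}$, define
\[
\theta(g)=\max_j\frac{\log{\rm sp}(g|_{V_j})}{\chi_j}.
\]
This is the largest rate at which $g$ expands, measured in iterates of $F$.

\begin{lemma}\label{Lquant}
There is an integer $q'\ge1$ such that $q'\theta(g)\in\Z$ for every $g\in G$.
\end{lemma}

\begin{proof}
Fix $g$ and write $\theta=\theta(g)$. Decompose $V\otimes\C$ into joint generalized eigenspaces of $g$
and $F$, with eigenvalues $(\alpha,\beta)$. Then $\log|\alpha|\le\theta\log|\beta|$ for every pair. Let
$V'\subset V$ correspond to the pairs with equality, and $V''$ to the other pairs. There is $\kappa>0$
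such that $\log|\alpha|\le(\theta-\kappa)\log|\beta|$ on $V''$.

We first show that $C\cap V'$ contains a nonzero vector. Since $C$ spans $V$, some $v\in C$ has a
nonzero component in a joint eigenspace $(\alpha,\beta)$ belonging to $V'$. Choose $m_n\in\Z$ so that
\[
v_n=F^{-m_n}g^nv\in C\quad\text{satisfies}\quad1\le\|v_n\|\le\|F\|.
\]
Then $m_n=O(n)$. The chosen component of $v_n$ has norm at least a constant times
$n^{-d}|\beta|^{\theta n-m_n}$, so $\theta n-m_n\le O(\log n)$. The component of $v_n$ in a joint eigenspace
$(\alpha',\beta')$ belonging to $V''$ has norm $O(n^d|\beta'|^{(\theta-\kappa)n-m_n})$, which tends to zero.
Thus any limit point $w$ of $(v_n)$ is a nonzero vector in $C\cap V'$.

Put $t_0=\e_1/\max_j\chi_j$. Suppose that $0<a\theta-b\le t_0$ for some integers $a$ and $b$. The
eigenvalues $\zeta$ of $g^aF^{-b}$ on $V'$ then satisfy $0<\log|\zeta|\le\e_1$. Some positive power of
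$g^aF^{-b}$ thus has $\e$-close eigenvalues on $V'$, all of modulus greater than one. The orbit
of $w$ under this power is unbounded, contrary to Lemma \ref{Lslow}(i). Hence
$\Z+\theta\Z=\frac1e\Z$ for an integer $e<1/t_0$, and we may take $q'=\lceil1/t_0\rceil!$.
\end{proof}

Let $S$ be a connected, noncompact, semisimple linear Lie group, with closed Weyl chamber
$\mathfrak a^+\subset\mathfrak a$ and Jordan projection $\lambda:S\to\mathfrak a^+$. The \emph{limit cone}
of a subsemigroup $\Gamma$ is the smallest closed cone containing $\lambda(\Gamma)$.

\begin{theorem}[Benoist \cite{Be1,Be2}]\label{TBen}
Let $\Gamma\subset S$ be a Zariski dense subsemigroup.
\begin{enumerate}
\item[\rm(i)] The limit cone of $\Gamma$ has nonempty interior. If an open cone $\Omega$ meets this
interior, then $\Gamma$ contains a Zariski dense subsemigroup $\Gamma'$ with
$\lambda(\Gamma')\subset\overline\Omega$.
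\item[\rm(ii)] The additive group generated by $\lambda(\Gamma)$ is dense in $\mathfrak a$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{Plinear}
If $F$ is central in $G$, then $G$ has a subgroup of finite index isomorphic to $\Z^k$. The rank
$k$ is at most the dimension of a maximal torus in the Zariski closure of $G$.
\end{proposition}

\begin{proof}
Replace each $V_j$ by the direct sum $V_j^{ss}$ of its composition factors as a $G$-module.
This does not change the eigenvalues. The Zariski closure of $G$ acting on
$\bigoplus V_j^{ss}$ is reductive. Let $G_1<G$ be the preimage of its identity component, and
let $\mathbf S$ be the derived group of that component. Then $\mathbf S$ is connected and
semisimple, and the image of $[G_1,G_1]$ is Zariski dense in it.

Suppose that $S=\mathbf S(\R)^\circ$ is noncompact. Let $\Gamma$ be the intersection of $S$ with the
image of $[G_1,G_1]$. It is still Zariski dense. On $\Gamma$ we have $\theta=\Theta\circ\lambda$, where
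\[
\Theta(H)=\max\{\omega(H)/\chi_j:\ \omega\text{ a restricted weight of }V_j^{ss}\}.
\]
The function $\Theta$ is piecewise linear. It is positive away from $0$, because $S$ acts
faithfully and has determinant one on each $V_j^{ss}$. So there is an open cone $\Omega$, meeting
the interior of the limit cone of $\Gamma$, on which $\Theta$ equals a nonzero linear form. Take $\Gamma'$
from Theorem \ref{TBen}(i), and apply part (ii) to $\Gamma'$. It follows that $\theta(\Gamma')$ generates a
dense subgroup of $\R$. This contradicts Lemma \ref{Lquant}.

Hence $S$ is compact, and all eigenvalues of elements of $[G_1,G_1]$ have modulus one. By
\eqref{tors}, these elements satisfy $g^q=\id$. The connected group $\mathbf S$ satisfies the same
identity, so it is trivial. Thus the elements of $[G_1,G_1]$ are unipotent on $V$ and have
finite order. Therefore $G_1$ is abelian.

Put $G_1$ in triangular form over $\C$. The logarithms of the moduli of the diagonal entries
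define a homomorphism $G_1\to\R^d$. By \eqref{tors}, its image is discrete and its kernel has
exponent dividing $q$. An abelian linear group of finite exponent over $\C$ is finite. So $G_1$
is finitely generated, and its rank is the dimension of the span of the image. The diagonal
entries are characters of the Zariski closure of $G_1$. The rank of its character group is the
dimension of its maximal torus, which gives the bound on $k$.
\end{proof}

\subsection{Return to the manifold}

\begin{proof}[Proof of Theorem A]
We may assume $\Lambda\cap W^u(p)\ne\{p\}$, since otherwise $\Lambda$ is finite. Let $\widehat G$ be either
the group of diffeomorphisms that commute with $f$ and preserve $\Lambda$, or the group $N$ of
(iii). By Lemma \ref{Lfinite}, the stabilizer $G$ of $p$ has finite index in $\widehat G$. It
contains $f^m$, where $m$ is the period of $p$. By Lemma \ref{Lword} we can apply
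Proposition \ref{Pmodel} to $G$ and $f^m$. Put
\[
C=\iota(\Lambda\cap W^u(p)),\qquad V={\rm span}\,C,\qquad F=\rho(f^m)|_V.
\]
Since $\iota$ is a proper injection, $C$ is closed. Each compact subset of $C$ is homeomorphic to
a subset of $f^{mn}(\Lambda\cap W^u_{\rm loc}(p))$ for some $n$, so it is totally disconnected. Thus the
previous subsection applies to $\rho(G)|_V$. Note that $\rho(g)|_V=\id$ exactly when $g$ fixes
$\Lambda\cap W^u(p)$ pointwise.

(i) If $g$ commutes with $f$ and fixes $\Lambda\cap W^u(p)$ pointwise, then it fixes each
$\Lambda\cap W^u(f^ip)$ pointwise. Since $p$ generates $\Lambda$, it is the identity on $\Lambda$. Hence
$G|_\Lambda\cong\rho(G)|_V$, and this group is virtually $\Z^k$ by Proposition \ref{Plinear}.

To bound $k$, let $\mathbf H$ be the Zariski closure of the action of $G$ on $J_r$. It consists of
algebra automorphisms, and those that act trivially on $J_1$ are unipotent. So the tori of
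$\mathbf H$ act faithfully on $J_1$ and have dimension at most $\dim W^u(p)$. By
Proposition \ref{Pmodel}(ii), the Zariski closure of $\rho(G)|_V$ is a quotient of $\mathbf H$.
Its tori satisfy the same bound.

(ii) Some power $g^j$ fixes $p$. All eigenvalues of $D_pg^j$, and hence of $\rho(g^j)$, have modulus
one. By \eqref{tors}, $g^{jq}$ fixes $\Lambda\cap W^u(p)$ pointwise. As in (i), it is the identity on
$\Lambda$.

(iii) Let $\gamma\in[N,N]$. By Lemma \ref{Lword} and the argument for (ii), some power of $\gamma$ fixes
$\Lambda\cap W^u(p)$ pointwise. The same is true at each of the finitely many points $f^ip$. So
$\gamma|_\Lambda$ has finite order. A finitely generated nilpotent torsion group is finite.
\end{proof}

\begin{proof}[Proof of Corollary A.1]
Let $p\in\Lambda$ be periodic. By local product structure, $\Lambda$ contains a copy of $C^u\times C^s$,
where $C^u$ and $C^s$ are small stable and unstable slices
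$\Lambda\cap W^{u}_{\rm loc}(p)$ and $\Lambda\cap W^{s}_{\rm loc}(p)$. For nonempty compact metric spaces, Hurewicz's
theorem \cite{Hur} gives $\dim(Y\times Y')=\dim Y+1$ when $\dim Y'=1$. Hence, if $\dim\Lambda\le1$, one
of the two slices has dimension zero. For an expanding attractor, $C^u$ is a disk of dimension
$\dim\Lambda$, so $C^s$ has dimension zero. Now apply Theorem A to $f$ or to $f^{-1}$. For a
horseshoe, apply it to both.
\end{proof}

\section{Faithfulness: Proof of Theorem B and its corollaries}\label{S5}

We use the following standard fact. A connected nilpotent linear algebraic group over $\C$ is
a direct product $\mathbf D\times\mathbf U$ of a torus and a unipotent group. The torus contains the
semisimple parts of all elements.

\begin{proof}[Proof of Theorem B]
The orbit of $p$ is finite by Lemma \ref{Lfinite}. Assume $u=\dim W^u(p)\ge1$, the other case
being trivial. Apply Proposition \ref{Pmodel} to the stabilizer of $p$ and a power of $f$.
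Choose a normal subgroup $N_1$ of finite index in $N$ that fixes $p$ and whose action on
$J=J_r\otimes\C$ has connected Zariski closure $\mathbf D\times\mathbf U$. The Lie algebra $\mathfrak u$ of
$\mathbf U$ consists of derivations of $J$ that commute with $\mathbf D$.

In each weight space of $\mathbf D$ on $J_1\otimes\C$, choose a basis in which $\mathfrak u$ is strictly
triangular. Lift these vectors to eigenvectors of $\mathbf D$ in $J$. We obtain generators
$x_1,\dots,x_u$ of the algebra $J$. The torus $\mathbf D$ contains the semisimple part of a power of
$f$. So we can order the generators in such a way that $x_j$ has exponent $\lambda_j$, and the linear
part of $Xx_j$ involves only $x_1,\dots,x_{j-1}$ for every $X\in\mathfrak u$.

Every monomial $x^\alpha$ in $Xx_j$ has the same $\mathbf D$-weight as $x_j$. Hence
$\sum_t\alpha_t\lambda_t=\lambda_j$. Suppose that $x_i$ divides this monomial. Then $\lambda_j-\lambda_i$ is a
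nonnegative integer combination of the exponents. Moreover $i<j$: for a linear monomial this
follows from triangularity, and otherwise from $\lambda_i<\lambda_j$.

Define the \emph{level} of $x_j$ to be the greatest length of a resonance chain ending at $j$.
We have shown that $Xx_j$ is a polynomial without constant term in generators of smaller level.
In particular, $\mathfrak u$ kills the generators of level one. If $X,Y\in\mathfrak u$ kill the
generators of level at most $t$, then $XY$ and $YX$ kill those of level at most $t+1$. By
induction, $\mathfrak u^{(d)}$ kills the generators of level at most $d+1$. Thus
$\mathfrak u^{(d)}=0$ when $d\ge\ell(p)-1$.

For $d\ge1$, the group $N_1^{(d)}$ acts on $J$ through $\mathbf U^{(d)}$. For the value of $d$ in the
theorem it therefore acts trivially on $J$. By Proposition \ref{Pmodel}, it is the identity on
$W^u(p)$.
\end{proof}

Since $N_1^{(d)}$ is normal in $N$, it also fixes pointwise the closure of
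$\bigcup_iW^u(f^ip)$.

\begin{proof}[Proof of Corollary B.1]
If $\nu$ is carried by a periodic orbit, the claim follows from Lemma \ref{Lfinite}. Otherwise,
replacing $f$ by $f^{-1}$ if necessary, assume $u\le s$. Katok's closing lemma
\cite[\S\S3--4]{Ka1} gives a hyperbolic periodic point $p$, with $\dim W^u(p)=u$, such that
$W^u(p)$ meets the Pesin stable manifold of every point in a set of positive $\nu$-measure. One
of these points has a forward orbit that is dense in ${\rm supp}\,\nu$. So
${\rm supp}\,\nu$ lies in the closure of $\bigcup_iW^u(f^ip)$. Apply Theorem B, using $\ell(p)\le u$.
\end{proof}

\begin{proof}[Proof of Corollary B.2]
Let $f\in N$ be Anosov, and choose a periodic point in each of its finitely many basic sets.
The unstable manifolds of their orbits have dense union in $M$ \cite{Bo}. Intersect the
subgroups given by Theorem B for these points. The result has finite index, and its derived
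length is at most $\max\{1,\dim E^u-1\}$. Hence $\dim E^u\ge d+1$. The same argument applies to
$f^{-1}$. The Heisenberg group is not virtually abelian, so for it we can take $d=2$.
\end{proof}

\section{Affine actions on nilmanifolds: Proof of Theorem C}\label{S6}

We need two classical results.

\begin{theorem}[Franks--Manning \cite{Fr,Ma}]\label{TFM}
An Anosov diffeomorphism of a nilmanifold is topologically conjugate to a hyperbolic
automorphism.
\end{theorem}

\begin{theorem}[Tits--Rosenblatt \cite{Ti,Ro}]\label{TTR}
A finitely generated group without free subsemigroups is virtually nilpotent if it is linear
over $\C$ or virtually solvable.
\end{theorem}

Let a group $\Gamma$ act by homeomorphisms on a compact space $X$, and let $\sigma:\Gamma\to\GL(E)$ be a
finite-dimensional real representation. A \emph{cocycle modulo constants} assigns to each
$g\in\Gamma$ a continuous map $\psi_g:X\to E$, defined up to an additive constant, such that
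\begin{equation}\label{coc}
\psi_{gh}=\psi_g\circ h+\sigma(g)\psi_h\quad\text{modulo constants}.
\end{equation}
The oscillation $\osc\psi=\sup_{x,y}\|\psi(x)-\psi(y)\|$ is a norm on maps modulo constants. It does
not change when $\psi$ is precomposed with a homeomorphism.

\begin{lemma}\label{Lcoc}
Let $\Gamma$ be finitely generated, with no free subsemigroup. Suppose that for some $f\in\Gamma$ the
matrix $\sigma(f)$ is hyperbolic and $\psi_f$ is constant. Then every $\psi_g$ is constant.
\end{lemma}

\begin{proof}
A free subsemigroup of $\sigma(\Gamma)$ would lift to $\Gamma$. So $\sigma(\Gamma)$ is virtually nilpotent, by
Theorem \ref{TTR}. Choose a normal subgroup $\Gamma_0$ of finite index whose image has connected
nilpotent Zariski closure. Replace $f$ by a power lying in $\Gamma_0$. The semisimple part of
$\sigma(f)$ commutes with $\sigma(\Gamma_0)$. Hence the expanding and contracting subspaces $E^\pm$ of
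$\sigma(f)$ are $\sigma(\Gamma_0)$-invariant.

Suppose that the $E^+$-component of $\psi_g$ is nonconstant for some $g\in\Gamma_0$. In this paragraph
and the next we project everything to $E^+$. Put $\Psi_w=\sigma(w)^{-1}\psi_w$. Then \eqref{coc} becomes
\begin{equation}\label{coc2}
\Psi_{vw}=\sigma(w)^{-1}\Psi_v\circ w+\Psi_w.
\end{equation}
Let $a=f^n$ and $b=gf^n$, with $n$ so large that $\sigma(a)^{-1}$ and $\sigma(b)^{-1}$ have norm at most
$1/4$. We have $\osc\Psi_a=0$ and $\mu:=\osc\Psi_b>0$. For a word $w=w_k\cdots w_1$ in $a$ and $b$,
repeated use of \eqref{coc2} gives
\[
\osc(\Psi_w-\Psi_{w_1})\le\mu\Bigl(\frac14+\frac1{16}+\cdots\Bigr)=\frac\mu3.
\]
Thus $\osc\Psi_w\le\mu/3$ if $w_1=a$, and $\osc\Psi_w\ge2\mu/3$ if $w_1=b$.

Two words that represent the same element therefore have the same rightmost letter, which we
can cancel. No nonempty word represents the identity, because $\|\sigma(w)^{-1}\|<1$. So $a$ and $b$
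generate a free subsemigroup, a contradiction.

The same argument with $f^{-1}$ treats $E^-$. Hence $\psi_g$ is constant for $g\in\Gamma_0$. Now let
$g\in\Gamma$ be arbitrary, and put $f'=gfg^{-1}\in\Gamma_0$. Applying \eqref{coc} to $gf^n=(f')^ng$ gives
$\psi_g\circ f^n=\sigma(f')^n\psi_g$ modulo constants, for all $n\in\Z$. So every vector $\psi_g(x)-\psi_g(y)$
has a bounded full orbit under the hyperbolic matrix $\sigma(f')$, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $X=L/\Delta$. By Theorem \ref{TFM}, we may conjugate $\Gamma$ so that it contains a hyperbolic
automorphism $f$. Let $L=L_1\supset L_2\supset\cdots$ be the lower central series, and put
$E_k=L_k/L_{k+1}$.

Each lift $\tilde g$ of $g\in\Gamma$ satisfies $\tilde g(x\delta)=\tilde g(x)A_{\tilde g}(\delta)$ for $\delta\in\Delta$, where
$A_{\tilde g}$ is an automorphism of $\Delta$. By Mal'cev's theorem it extends to $L$. Thus
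\[
\tilde g(x)=\phi_{\tilde g}(x)A_{\tilde g}(x)
\]
for a continuous map $\phi_{\tilde g}:X\to L$. These maps satisfy
\begin{equation}\label{comp}
\phi_{\tilde g\tilde h}=(\phi_{\tilde g}\circ h)\cdot A_{\tilde g}(\phi_{\tilde h}).
\end{equation}
For a deck transformation, $A$ is inner and $\phi$ is constant. So the automorphisms
$A_{\tilde g}$ induce representations $\sigma_k:\Gamma\to\GL(E_k)$, and each $\sigma_k(f)$ is hyperbolic.

We show by induction that every $\phi_{\tilde g}$ is constant modulo $L_k$. This is trivial for
$k=1$. Assume it for $k$, and define a map $X\to E_k$ by
\[
\psi_g(x)=\phi_{\tilde g}(x)\,\phi_{\tilde g}(e\Delta)^{-1}\ \bmod L_{k+1}.
\]
The group $E_k$ is central in $L/L_{k+1}$. So \eqref{comp} shows that $\psi_g$ is independent of the
lift, up to a constant, and that it satisfies \eqref{coc} with $\sigma=\sigma_k$. Since $\psi_f$ is
constant, Lemma \ref{Lcoc} shows that every $\psi_g$ is constant. This completes the induction.
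Hence all elements of $\Gamma$ are affine.

The automorphisms of $L$ that act trivially on every $E_k$ form a unipotent group. Therefore the
kernel of $\bigoplus_k\sigma_k$ in $\Gamma$ is solvable. The image is virtually nilpotent by
Theorem \ref{TTR}. So $\Gamma$ is virtually solvable, and a second application of
Theorem \ref{TTR} shows that it is virtually nilpotent.
\end{proof}

Corollary C.1 follows at once. A group with a free subsemigroup has exponential growth, and a
finitely generated virtually nilpotent group has polynomial growth.

\begin{proof}[Proof of Corollary C.2]
By Theorem C, we may assume that the action is affine. Let $h$ generate the center. If the
group of linear parts were virtually abelian, some power of $h$ would be a translation. This
translation permutes the finitely many fixed points of the Anosov element, so it has finite
order. That contradicts faithfulness.

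Hence a subgroup of finite index in the group of linear parts has connected Zariski closure
$\mathbf D\times\mathbf U$, with $\mathbf U$ nonabelian. This subgroup contains a hyperbolic matrix
$B\in\GL(7,\Z)$, and $\mathbf U$ preserves the generalized eigenspaces of $B$. A unipotent group in
dimension at most two is abelian. So some eigenvalue of $B$ has multiplicity at least three.
It is an algebraic unit different from $\pm1$, so its degree is at least two. In dimension seven,
its degree must then be two and its multiplicity three. The one remaining eigenvalue is a
rational unit, that is, $\pm1$. This contradicts hyperbolicity.
\end{proof}

\end{document}
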